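\documentclass[11pt,a4paper,leqno]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lemma}[theor]{Lemma}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\E{\mathbf{E}}
\def\V{\mathbf{V}}
\def\P{\mathbf{P}}
\def\K{\mathcal{K}}
\def\LL{\mathcal{L}}

\title[One moment of a power series distribution]{When one moment of a family of power series distributions determines the others}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(X_t)$ be the Khinchin family of a power series with nonnegative coefficients, and suppose that $\E(X_t^p)/\E(X_t)^p$ converges for one positive exponent $p\ne1$. If the limit is $1$, we show that the series is a clan. This answers a question of Cant\'on, Fern\'andez, Fern\'andez and Maci\'a. We also find the exact error term in their theorem on the moments of clans. If the limit is arbitrary, the mean is unbounded and $p\le4$, we show that all the normalized moments converge to those of a gamma law, possibly degenerate. This last statement is false for $p=14$ and for all large $p$.
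\end{abstract}

\maketitle

\section{Introduction}

Let $\K$ be the class of nonconstant power series $f(z)=\sum_{n\ge0}a_nz^n$ with $a_0>0$, all $a_n\ge0$, and radius of convergence $0<R\le\infty$. The \emph{Khinchin family} of $f$ consists of the random variables $X_t$ with
\[
\P(X_t=n)=\frac{a_nt^n}{f(t)},\quad\text{for $n\ge0$ and $t\in(0,R)$}.
\]
We write $m_f(t)$ and $\sigma_f^2(t)$ for the mean and the variance of $X_t$, and put
\[
Y_t=\frac{X_t}{m_f(t)},\qquad \kappa_f(t)=\V(Y_t)=\frac{\sigma_f^2(t)}{m_f(t)^2},\qquad M_f=\lim_{t\uparrow R}m_f(t).
\]

Cant\'on, Fern\'andez, Fern\'andez and Maci\'a \cite{CFFM} call $f$ a \emph{clan} if $\kappa_f(t)\to0$ as $t\uparrow R$. Their central result on clans, Theorem 4.18 of \cite{CFFM} (also Theorem 2.4.8 of \cite{MaciaThesis}), states that a clan satisfies
\begin{equation}\label{eq:source}
\lim_{t\uparrow R}\E(Y_t^p)=1,\quad\text{for every $p>0$}.
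\end{equation}
For admissible functions and integer $p$, this goes back to Hayman \cite{Hayman}. So the second moment of $Y_t$ governs all the others when its limit is $1$. The present paper is concerned with the rate in \eqref{eq:source}, and with what happens when the exponent $2$ and the limit $1$ are replaced by other values.

Section \ref{sec:clans} treats the limit $1$. Theorem \ref{thm:clan} shows that any positive exponent other than $1$ can take the place of $2$. Indeed, $f$ is a clan as soon as $X_t/c(t)\to1$ in probability for some normalization $c(t)$. This answers Question (1) in Section 6 of \cite{CFFM}. Theorem \ref{thm:rate} sharpens \eqref{eq:source} to
\[
\E(Y_t^p)=1+\Big(\frac{p(p-1)}2+o(1)\Big)\kappa_f(t)
\]
for every clan that is not a polynomial, and extends it to negative $p$. Proposition \ref{prop:exp} answers Questions (2) and (3) of \cite{CFFM} in the negative.

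Other limits do occur. For $f(z)=(1-z)^{-N}$, the moments of $Y_t$ tend to those of a gamma law (Proposition 2.1 of \cite{CFFM}). The natural general form of \eqref{eq:source} is therefore the following statement, for $M_f=\infty$.
\begin{quote}
\emph{If $\E(Y_t^p)$ has a limit for one positive $p\ne1$, then $Y_t$ converges, with all its moments, to a gamma law, possibly degenerate.}
\end{quote}
In Section \ref{sec:gamma}, Theorem \ref{thm:gamma}, we prove it for every value of the limit when $p\le4$, and for every $p$ when the limit is $0$, $1$ or $\infty$. In Section \ref{sec:exceptional}, Theorem \ref{thm:exceptional}, we disprove it for $p=14$ and for all large $p$. We also show there that every nondegenerate gamma law has exponents for which the statement fails. We do not find the exact range of valid exponents; see Section \ref{sec:questions}.

The closest work outside the theory of clans is that of Balkema, Kl\"uppelberg and Resnick \cite{BKR1,BKR2} on natural exponential families. They show that nondegenerate limits under affine normalization are normal or gamma, that such convergence carries over to moment generating functions, and that gamma limits correspond to regular variation. Their hypothesis is convergence in distribution to a nondegenerate law, whereas ours concerns a single moment. Exact relations between one moment and the mean have been used to characterize exponential families, for instance by Letac and Seshadri \cite{LS} for the exponent $-1$. Moment criteria for normal limits of Khinchin families are given in \cite{MaciaGauss}. None of these results is used below.

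\medskip

\noindent\textbf{Notation}. The symbols $\P$, $\E$ and $\V$ stand for probability, expectation and variance, and $\E(Z;A)$ is the integral of $Z$ over the event $A$. Limits and $O$ or $o$ estimates in the variable $t$ refer to $t\uparrow R$. In proofs we drop the subscript from $m_f$ and $\kappa_f$.

\section{Khinchin families and gamma laws}

\subsection{Change of parameter}

We have $m_f(t)=tf'(t)/f(t)$ and $\sigma_f^2(t)=tm_f'(t)>0$, so $m_f$ is increasing. For $s,t\in(0,R)$, the law of $X_s$ has density $n\mapsto(s/t)^nf(t)/f(s)$ with respect to that of $X_t$. It follows that, for $t<s$,
\begin{equation}\label{eq:mgf}
\ln\E\big((s/t)^{X_t}\big)=\ln\frac{f(s)}{f(t)}\le m_f(s)\ln\frac st,
\end{equation}
and that, for every set $J$,
\begin{equation}\label{eq:domination}
\P(X_s\in J)\ge\frac{f(t)}{f(s)}\,\P(X_t\in J).
\end{equation}
Since $t\,(1/m_f)'(t)=-\kappa_f(t)$, we also have
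\begin{equation}\label{eq:integral}
\frac1{m_f(t)}=\int_t^R\kappa_f(s)\,\frac{ds}s,\quad\text{if $M_f=\infty$}.
\end{equation}
We shall use Lemma 4.2 of \cite{CFFM}: a clan that is not a polynomial has $M_f=\infty$.

\subsection{Moments of gamma laws}

For $0<k<\infty$, let $G_k$ be a gamma variable with mean $1$ and variance $k$. For $\lambda\ge0$ and $q>0$,
\[
\E(e^{-\lambda G_k})=(1+k\lambda)^{-1/k}\quad\text{and}\quad
\gamma_q(k):=\E(G_k^q)=\frac{k^q\,\Gamma(q+1/k)}{\Gamma(1/k)}.
\]
Note that $\gamma_{q+1}(k)=(1+qk)\gamma_q(k)$. The degenerate cases are defined by passing to the limit. Thus $G_0\equiv1$ and $\gamma_q(0)=1$, while $G_\infty\equiv0$ and $\gamma_q(\infty)$ is $0$, $1$ or $\infty$ according as $q<1$, $q=1$ or $q>1$.

\begin{lemma}\label{lem:gamma}
The function $\gamma_q$ is strictly decreasing if $q<1$ and strictly increasing if $q>1$. For $1<r\le2$, the quotient $\gamma_r(k)/(1+rk)$ is strictly decreasing on $[0,\infty)$.
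\end{lemma}

\begin{proof}
With $\psi=\Gamma'/\Gamma$, we have
\[
\frac{\partial}{\partial k}\ln\gamma_q(k)=\frac qk-\frac{\psi(q+1/k)-\psi(1/k)}{k^2}.
\]
This is a strictly convex function of $q$ that vanishes at $0$ and at $1$. So it is negative on $(0,1)$, and positive and increasing on $(1,\infty)$. At $q=r$ it is at most its value at $q=2$, which is $1/(1+k)<r/(1+rk)$.
\end{proof}

By Jensen's inequality and Lemma \ref{lem:gamma}, if $p\ne1$ and $\E(Y_t^p)$ has a limit in $[0,\infty]$, then that limit is $\gamma_p(k)$ for exactly one $k\in[0,\infty]$.

\subsection{Comparison of moments}

For a law $\nu$ on $[0,\infty)$ with finite moments of all orders, let $\V(\nu)$ be its variance and write
\[
A_q(\nu)=\int y^q\,d\nu(y),\qquad \Phi_\nu(\lambda)=\int e^{-\lambda y}\,d\nu(y).
\]
Let $n\ge0$ be an integer and let $n<q<n+1$. In the classical formula
\[
\Gamma(-q)\,y^q=\int_0^\infty\Big(e^{-\lambda y}-\sum_{j=0}^n\frac{(-\lambda y)^j}{j!}\Big)\frac{d\lambda}{\lambda^{q+1}},
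\]
both the integrand and $\Gamma(-q)$ have the sign $(-1)^{n+1}$. Hence, if $\nu$ and $\nu'$ have the same moments of orders $0,\dots,n$, then
\begin{equation}\label{eq:comparison}
\Gamma(-q)\big(A_q(\nu)-A_q(\nu')\big)=\int_0^\infty\big(\Phi_\nu(\lambda)-\Phi_{\nu'}(\lambda)\big)\frac{d\lambda}{\lambda^{q+1}}.
\end{equation}

\section{Clans}\label{sec:clans}

\subsection{Clans and the weak law}

\begin{theor}\label{thm:clan}
Let $f\in\K$, and let $p>0$, $p\ne1$. The following are equivalent.
\begin{enumerate}
\item[(a)] $f$ is a clan.
\item[(b)] $\E(Y_t^p)\to1$.
\item[(c)] There is a positive function $c(t)$ such that $X_t/c(t)\to1$ in probability.
\end{enumerate}
\end{theor}

That (a) implies (b) is \eqref{eq:source}, and the argument below proves it anew. The converse is observed in \cite{CFFM} for $p\ge2$, and is asked there for $1<p<2$.

\begin{proof}
The function $\phi(y)=(y^p-1-p(y-1))/(p(p-1))$ is strictly convex, with minimum $\phi(1)=0$. Under (b) we have $\E(\phi(Y_t))\to0$, so (c) holds with $c=m$. Since (a) is the case $p=2$ of (b), it remains to deduce (b), for every $p$, from (c).

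Assume (c). Then $a_0/f(t)=\P(X_t=0)\to0$, so we may define $s=s(t)\in(t,R)$ by $f(s)=2f(t)$. Fix $\varepsilon\in(0,1)$. By \eqref{eq:domination}, the event $|X_s/c(t)-1|\le\varepsilon$ has probability at least $1/2-o(1)$. The event $|X_s/c(s)-1|\le\varepsilon$ has probability $1-o(1)$. So these events intersect for $t$ near $R$, and since $\varepsilon$ is arbitrary, $c(s)/c(t)\to1$. Therefore
\[
1-o(1)=\P\big(X_s\le2c(t)\big)=\tfrac12\,\E\big((s/t)^{X_t};X_t\le2c(t)\big)\le\tfrac12\,(s/t)^{2c(t)}.
\]
As $\frac12\ln2>\frac13$, we get $c(t)\ln(s/t)\ge1/3$ for $t$ near $R$, and then
\[
\E\big(e^{X_t/(3c(t))}\big)\le\E\big((s/t)^{X_t}\big)=2.
\]
By uniform integrability, every moment of $X_t/c(t)$ of positive order tends to $1$. In particular $m(t)/c(t)\to1$, and (b) follows.
\end{proof}

\subsection{The error term for the moments of a clan}

\begin{theor}\label{thm:rate}
Let $f$ be a clan that is not a polynomial. For every real $q$,
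\[
\E(Y_t^q;X_t\ge1)=1+\Big(\frac{q(q-1)}2+o(1)\Big)\kappa_f(t).
\]
\end{theor}

For $q>0$ the restriction to $X_t\ge1$ has no effect. No regularity is required of $\kappa_f$, which may tend to $0$ very erratically. Polynomials have to be excluded: for $f(z)=1+z$ and $q>0$, one has $\E(Y_t^q)=(1+\kappa_f(t))^{q-1}$.

The proof rests on the next lemma, which improves Chebyshev's inequality to an arbitrary power of the variance. It uses the exponential change of measure familiar from large deviations.

\begin{lemma}\label{lem:tails}
Let $f$ be a clan that is not a polynomial. For all $\varepsilon\in(0,1)$, $r\ge0$ and $N\ge1$,
\begin{align}
\E\big(e^{rY_t};|Y_t-1|>\varepsilon\big)&=O\big(\kappa_f(t)^N\big),\label{eq:tail}\\
\E\big(Y_t^{-r};0<Y_t\le1/2\big)&=O\big(\kappa_f(t)^N\big).\label{eq:negative}
\end{align}
\end{lemma}

\begin{proof}
Put $\delta=\varepsilon/(3N)$, fix a sign, and let $D=\pm(Y_t-1)$. Define $s$ and $\lambda>0$ by
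\[
m(s)=(1\pm2\delta)\,m(t),\qquad s=t\,e^{\pm\lambda/m(t)}.
\]
Because $M_f=\infty$, the point $s$ exists and tends to $R$ with $t$. The law of $X_s$ is obtained from that of $X_t$ through the density $e^{\lambda D}/\E(e^{\lambda D})$. Since $Y_s\to1$ in probability, for $t$ near $R$ this tilted law gives mass at least $1/2$ to $\{\delta\le D\le3\delta\}$. With the inequalities of Jensen and Chebyshev, this yields
\[
1\le\E(e^{\lambda D})\le2e^{3\delta\lambda}\,\P(D\ge\delta)\le2\delta^{-2}\kappa(t)\,e^{3\delta\lambda}.
\]
Thus $e^{-3\delta\lambda}=O(\kappa(t))$, and in particular $\lambda\to\infty$. Once $\lambda\ge r$,
\[
\E(e^{rD};D>\varepsilon)\le e^{(r-\lambda)\varepsilon}\,\E(e^{\lambda D})
=O\big(\kappa(t)\,e^{-3\delta\lambda(N-1)}\big)=O\big(\kappa(t)^N\big).
\]
Since $Y_t\le1+|D|$, the two choices of sign give \eqref{eq:tail}.

For \eqref{eq:negative}, consider the inequality
\begin{equation}\label{eq:halving}
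\P(X_t\le x/2)\le2^{-r-1}\,\P(X_t\le x).
\end{equation}
As $f$ is a clan, there is $x_0\ge1$ such that \eqref{eq:halving} holds when $x\ge x_0$ and $m(t)=3x/4$. The quotient of $\sum_{n\le x/2}a_nt^n$ by $\sum_{x/2<n\le x}a_nt^n$ decreases with $t$. So \eqref{eq:halving} holds whenever $x_0\le x\le m(t)$.

Let $\pi_j=\P(Y_t\le2^{-j})$, for those $j\ge1$ with $2^j\le m(t)$. This sequence is nonincreasing, and $\pi_{j+1}\le2^{-r-1}\pi_j$ with at most $1+\log_2x_0$ exceptions. Hence $\pi_j\le C\,2^{-(r+1)j}\pi_1$, with $C$ independent of $t$. Positive values of $Y_t$ are at least $1/m(t)$, so the left side of \eqref{eq:negative} is at most $\sum_j2^{(j+1)r}\pi_j=O(\pi_1)$. Now apply \eqref{eq:tail}.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{thm:rate}}]
Let
\[
\Delta(y)=y^q-1-q(y-1)-\tfrac12q(q-1)(y-1)^2,
\]
where $y^q$ is read as $0$ at $y=0$. We must show that $\E(\Delta(Y_t))=o(\kappa(t))$. Fix $\varepsilon\in(0,1/2)$. For $|y-1|\le\varepsilon$ we have $|\Delta(y)|\le C_q\,\varepsilon\,(y-1)^2$, so this range contributes at most $C_q\,\varepsilon\,\kappa(t)$. By Lemma \ref{lem:tails}, the remaining values contribute $O(\kappa(t)^2)$. Since $\varepsilon$ is arbitrary, the result follows.
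\end{proof}

\subsection{An exponential that is not a clan}

Questions (2) and (3) of \cite{CFFM} ask whether every entire $f\in\K$ has $\limsup\sigma_f(t)/m_f(t)\le1$, and whether $e^g$ is a clan for every entire $g\in\K$. One example settles both.

\begin{prop}\label{prop:exp}
There is an entire $g\in\K$ such that $f=e^g$ satisfies $\limsup_{t\to\infty}\kappa_f(t)=\infty$.
\end{prop}

\begin{proof}
Choose positive integers $n_1<n_2<\cdots$ inductively, so large that
\[
n_j(1-1/j)^{n_j}\le2^{-j}\quad\text{and}\quad n_j\ge j\,(b_j+2)^2,\quad\text{where }b_j=\sum_{l<j}n_l\,(j/l)^{n_l}.
\]
The function $g(z)=1+\sum_{l\ge1}(z/l)^{n_l}$ is entire, and for $f=e^g$,
\[
m_f(t)=\sum_{l\ge1}n_l\,(t/l)^{n_l},\qquad\sigma_f^2(t)=\sum_{l\ge1}n_l^2\,(t/l)^{n_l}.
\]
At $t_j=j\,n_j^{-1/n_j}\in[j/2,j]$, the terms of the first sum with $l<j$, $l=j$ and $l>j$ contribute at most $b_j$, $1$ and $1$, respectively. The term $l=j$ of the second sum is $n_j$. So $\kappa_f(t_j)\ge j$.
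\end{proof}

\section{Convergence of one moment and gamma limits}\label{sec:gamma}

\begin{theor}\label{thm:gamma}
Let $f\in\K$ have $M_f=\infty$, and let $p>0$, $p\ne1$. Suppose that $\E(Y_t^p)$ has a limit in $[0,\infty]$, and write that limit as $\gamma_p(k)$, with $k\in[0,\infty]$. Assume one of the following conditions:
\begin{enumerate}
\item[(i)] $p\le4$;
\item[(ii)] $k=0$ or $k=\infty$;
\item[(iii)] $\E(Y_t^{p+1})$ also has a limit;
\item[(iv)] $f$ is entire.
\end{enumerate}
Then $Y_t$ converges in distribution to $G_k$, and
\[
\lim_{t\uparrow R}\E(Y_t^q)=\gamma_q(k),\quad\text{for every $q>0$}.
\]
If $k>0$, then moreover $R<\infty$ and $m_f(t)\ln(R/t)\to1/k$.
\end{theor}

The last conclusion implies that $x\mapsto f(Re^{-x})$ is regularly varying at $0$ with index $-1/k$. So this is a nonlinear theorem of Mercerian type, in which regular variation is deduced from the convergence of a quotient of transforms. See Chapter 5 of \cite{BGT} for the linear theory.

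We first show that for $k<\infty$ the limit laws of $Y_t$ form a compact set that is invariant under exponential tilting. We then apply maximum principles on that set.

\subsection{Exponential moments}

\begin{lemma}\label{lem:exponential}
Let $M_f=\infty$ and $0<\delta<1$. If\/ $\P(Y_t\ge\delta)\ge\delta$ for all $t\in[t_0,R)$, then $\E(e^{\delta^3Y_t/4})\le2$ for all $t\in[t_0,R)$.
\end{lemma}

\begin{proof}
If $f$ were bounded on $[0,R)$, then $X_t$ would converge in distribution and $Y_t$ would tend to $0$ in probability. So $f$ is unbounded, and given $t\ge t_0$ we can take $s>t$ with $f(t)/f(s)=1-\delta/2$. Applying \eqref{eq:domination} to the complement of $J$ gives $\P(X_t\in J)\ge\P(X_s\in J)-\delta/2$. With $J=[\delta m(s),\infty)$, we obtain $m(t)\ge\delta^2m(s)/2$. By \eqref{eq:mgf},
\[
\frac\delta2\le\ln\frac{f(s)}{f(t)}\le\frac2{\delta^2}\,m(t)\ln\frac st.
\]
Hence $\E(e^{\delta^3Y_t/4})\le\E((s/t)^{X_t})=f(s)/f(t)\le2$.
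\end{proof}

\subsection{The set of limit laws}\label{sec:limit laws}

In this subsection we assume that $M_f=\infty$ and that $\E(Y_t^p)\to\gamma_p(k)$, with $p\ne1$ and $k<\infty$.

There is no sequence $t_j\to R$ along which $Y_t\to0$ in probability. Indeed, uniform integrability would then give $\E(Y_{t_j}^p)\to0$ if $p<1$, and $\E(Y_{t_j})\to0$ if $p>1$. So Lemma \ref{lem:exponential} applies, and there is $\eta>0$ such that $\E(e^{\eta Y_t})\le2$ for $t$ near $R$.

Let $\LL$ be the set of weak limits of the laws of $Y_{t_j}$, over all sequences $t_j\to R$. It is nonempty and compact. Every $\nu\in\LL$ satisfies
\[
A_1(\nu)=1,\qquad A_p(\nu)=\gamma_p(k),\qquad\Phi_\nu(-\eta)\le2.
\]
Because of the exponential bound, weak convergence of the laws of $Y_{t_j}$, or of elements of $\LL$, implies convergence of all the $A_q$. It also implies locally uniform convergence of $\Phi$ and $\Phi'$ on $(-\eta,\infty)$.

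For $\nu\in\LL$ and $\lambda>-\eta$, let $S_\lambda\nu$ be the law $e^{-\lambda y}d\nu(y)/\Phi_\nu(\lambda)$, dilated so as to have mean $1$. If $\nu$ is the limit along $t_j$, then $S_\lambda\nu$ is the limit along the points $t_je^{-\lambda/m(t_j)}$, which lie in $(0,R)$ for large $j$ and tend to $R$. Thus
\[
S_\lambda\nu\in\LL.
\]
Put $h_\nu=-\Phi_\nu/\Phi_\nu'$. Direct computation gives
\begin{equation}\label{eq:h}
\Phi_{S_\lambda\nu}(\mu)=\frac{\Phi_\nu(\lambda+\mu h_\nu(\lambda))}{\Phi_\nu(\lambda)},\qquad h_\nu(0)=1,\qquad h_\nu'(\lambda)=\V(S_\lambda\nu).
\end{equation}
Also $A_q(S_\lambda\nu)=h_\nu(\lambda)^q\,\Phi_\nu(\lambda)^{-1}\int y^qe^{-\lambda y}d\nu(y)$, so that
\begin{equation}\label{eq:flow}
\frac d{d\lambda}\ln A_q(S_\lambda\nu)\Big|_{\lambda=0}=1+q\,\V(\nu)-\frac{A_{q+1}(\nu)}{A_q(\nu)}.
\end{equation}

Let $a$ and $b$ be the minimum and the maximum of the variance on $\LL$, attained at $\nu_a$ and $\nu_b$, respectively.

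\begin{lemma}\label{lem:extremal}
For $1\le r\le2$ and every $\nu\in\LL$,
\[
\gamma_r(a)\le A_r(\nu)\le\gamma_r(b).
\]
For $2\le q\le3$,
\[
A_q(\nu_a)\le\gamma_q(a)\quad\text{and}\quad A_q(\nu_b)\ge\gamma_q(b).
\]
If $a=b$, then the only element of $\LL$ is the law of $G_k$.
\end{lemma}

\begin{proof}
By \eqref{eq:h}, $1+a\lambda\le h_\nu(\lambda)\le1+b\lambda$ for $\lambda\ge0$. Integrating $(\ln\Phi_\nu)'=-1/h_\nu$, we obtain
\begin{equation}\label{eq:sandwich}
\E(e^{-\lambda G_a})\le\Phi_\nu(\lambda)\le\E(e^{-\lambda G_b}),\quad\text{for $\lambda\ge0$}.
\end{equation}
The first two claims follow from \eqref{eq:comparison}, with $n=1$ and $n=2$ respectively, and by continuity at integer exponents. If $a=b$, then \eqref{eq:sandwich} shows that every $\nu\in\LL$ is the law of $G_a$, and $\gamma_p(a)=\gamma_p(k)$ gives $a=k$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:gamma}}

The final assertion follows from $\kappa(t)\to k$, which is the case $q=2$, and from \eqref{eq:integral}. For the rest, the case $k=0$ is Theorem \ref{thm:clan}.

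In parts A to D below we assume $0<k<\infty$. It is then enough to show that the law of $G_k$ is the only element of $\LL$. By Lemma \ref{lem:extremal}, this holds if $a=b$.

\medskip

A. \emph{The case $p<2$.} We maximize an increment over $\LL$, a device borrowed from the usual proofs of the Choquet--Deny theorem \cite{CD}.

Let $\nu$ be an element of $\LL$ or the law of $G_k$. By \eqref{eq:sandwich}, $\Phi_\nu$ decreases from $1$ to $0$ on $[0,\infty)$. For $v\ge0$, define
\[
\Lambda_\nu(v)=\Phi_\nu^{-1}(e^{-v}),\qquad g_\nu(v)=\ln\Lambda_\nu'(v)=\ln h_\nu(\Lambda_\nu(v)).
\]
For the law of $G_k$, this gives $g(v)=kv$. Any two such laws satisfy
\begin{equation}\label{eq:rigid}
g_\nu\le g_{\nu'}\text{ on }[0,\infty)\quad\Longrightarrow\quad\nu=\nu'.
\end{equation}
Indeed, the hypothesis gives $\Lambda_\nu\le\Lambda_{\nu'}$, and so $\Phi_\nu\le\Phi_{\nu'}$ on $[0,\infty)$. The two laws have the same mean and the same $p$-th moment, so \eqref{eq:comparison} forces $\Phi_\nu=\Phi_{\nu'}$.

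For $\nu\in\LL$ and $w\ge0$, let $T_w\nu=S_{\Lambda_\nu(w)}\nu\in\LL$. By \eqref{eq:h},
\[
\Lambda_{T_w\nu}(v)=\frac{\Lambda_\nu(w+v)-\Lambda_\nu(w)}{\Lambda_\nu'(w)},\quad\text{and so}\quad g_{T_w\nu}(v)=g_\nu(w+v)-g_\nu(w).
\]
Fix $w>0$, and let $\nu$ maximize the continuous function $\nu\mapsto g_\nu(w)$ on $\LL$. Call the maximum $\beta w$. For all $v\ge0$,
\[
g_{T_w\nu}(v)-g_\nu(v)=g_{T_v\nu}(w)-g_\nu(w)\le0.
\]
By \eqref{eq:rigid}, $T_w\nu=\nu$. Hence $g_\nu(v)-\beta v$ has period $w$, and attains its minimum at some $v_0$. Then $g_{T_{v_0}\nu}(v)\ge\beta v$ for all $v\ge0$. If $\beta>k$, this contradicts \eqref{eq:rigid} for the law of $G_k$ and $T_{v_0}\nu$. So $\beta\le k$.

We have shown that $g_\nu(w)\le kw$ for every $\nu\in\LL$ and every $w>0$. By \eqref{eq:rigid} once more, every $\nu\in\LL$ is the law of $G_k$.

\medskip

B. \emph{The case $2\le p\le3$.} Lemma \ref{lem:extremal} gives $\gamma_p(b)\le A_p(\nu_b)=A_p(\nu_a)\le\gamma_p(a)$. Hence $a=b$.

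\medskip

C. \emph{The case $3<p\le4$.} Let $r=p-2\in(1,2]$, and consider the continuous function $Z=A_{r+1}/A_r$ on $\LL$. By Lemma \ref{lem:extremal},
\[
\max Z\ge Z(\nu_b)\ge\frac{\gamma_{r+1}(b)}{\gamma_r(b)}=1+rb,\qquad
\min Z\le Z(\nu_a)\le\frac{\gamma_{r+1}(a)}{\gamma_r(a)}=1+ra.
\]
If $Z$ attains its maximum or its minimum at $\nu$, then $\lambda\mapsto\ln Z(S_\lambda\nu)$ has derivative zero at $\lambda=0$. By \eqref{eq:flow}, this says that
\[
\gamma_p(k)=A_{r+2}(\nu)=A_r(\nu)\,Z(\nu)\,\big(Z(\nu)+\V(\nu)\big).
\]
We use this identity at a maximum and at a minimum, and bound $A_r$ by Lemma \ref{lem:extremal}:
\[
\gamma_r(a)(1+rb)(1+rb+a)\le\gamma_p(k)\le\gamma_r(b)(1+ra)(1+ra+b).
\]
Since $1+rb+a\ge1+ra+b$, it follows that
\[
\frac{\gamma_r(a)}{1+ra}\le\frac{\gamma_r(b)}{1+rb}.
\]
Lemma \ref{lem:gamma} now gives $a=b$.

\medskip

D. \emph{Conditions \textup{(iii)} and \textup{(iv)}.} As $A_p$ is constant on $\LL$, formula \eqref{eq:flow} shows that $A_{p+1}(\nu)=\gamma_p(k)(1+p\V(\nu))$ on $\LL$. Under (iii) the left side is constant, so $a=b$.

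Under (iv), the integral in \eqref{eq:integral} converges at infinity, so $\liminf\kappa(t)=0$ (compare Proposition 4.8 of \cite{CFFM}). Then $\LL$ contains the unit mass at $1$, and $\gamma_p(k)=1$. So the case $0<k<\infty$ does not arise.

\medskip

E. \emph{The case $k=\infty$.} Fix $\delta>0$. Then $\E(e^{\delta Y_t})\to\infty$. Otherwise, along some sequence, $Y_t$ would converge with all its moments to a law of mean $1$, whose $p$-th moment is neither $0$ nor $\infty$.

By \eqref{eq:mgf}, for all $t$ near $R$, the point $t^*=te^{\delta/m(t)}$ must therefore satisfy $t^*\ge R$ or $m(t^*)\ge2m(t)$. We iterate $t\mapsto t^*$, as in Borel's growth lemma. Either some iterate is at least $R$, or the means tend to infinity and the iterates tend to $R$. In both cases,
\[
\ln\frac Rt\le\sum_{j\ge0}\frac{\delta}{2^jm(t)}=\frac{2\delta}{m(t)}.
\]
Thus $R<\infty$ and, as $\delta$ is arbitrary, $y\,m(Re^{-y})\to0$ as $y\downarrow0$. With $x=\ln(R/t)$,
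\[
\ln\frac{\E(e^{-Y_t})}{\E(e^{-2Y_t})}=\int_{x+1/m(t)}^{x+2/m(t)}m(Re^{-y})\,dy\longrightarrow0,
\]
because both endpoints tend to $0$ and their ratio is at most $2$. Hence $\E(e^{-Y_t}-e^{-2Y_t})\to0$. The variables $Y_t$ have mean $1$, and so they are tight. It follows that $Y_t\to0$ in probability. The uniform integrability argument at the start of Section \ref{sec:limit laws} then gives $\E(Y_t^q)\to0$ for $q<1$, and $\E(Y_t^q)\to\infty$ for $q>1$. \qed

\section{Exceptional exponents}\label{sec:exceptional}

Let $p>2$ and $0<k<\infty$. We say that the pair $(p,k)$ is \emph{exceptional} if there is $f\in\K$, with $R=1$ and $M_f=\infty$, such that $\E(Y_t^p)\to\gamma_p(k)$ but $\E(Y_t^2)$ has no limit. By uniform integrability, $Y_t$ then has no limit in distribution either.

\begin{theor}\label{thm:exceptional}
\textup{(a)} For $p=14$, and for every sufficiently large real $p$, there is $k\in(0,\infty)$ such that $(p,k)$ is exceptional.

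\textup{(b)} For every $k\in(0,\infty)$, there are arbitrarily large $p$ such that $(p,k)$ is exceptional.
\end{theor}

By (b), the two values in condition (ii) of Theorem \ref{thm:gamma} are the only values of $k$ for which every exponent works.

The examples have coefficients $a_n=n^{\alpha-1}\varphi(\tau\ln n)$, with $\varphi$ periodic and close to $1$. We find $\varphi$ by a Lyapunov--Schmidt reduction, in the manner of the Hopf bifurcation theorem; see \cite{CR}. To solve the reduced equations we use the Poincar\'e--Miranda theorem \cite{Kulpa}: if $F_1,\dots,F_d$ are continuous real functions on a closed $d$-dimensional box, and each $F_j$ is negative on one face orthogonal to the $j$-th axis and positive on the opposite face, then they have a common zero.

\subsection{The linearized equation}

For $\alpha>0$, $q\ge0$ and real $y$, let
\[
B_q(y)=\frac{\Gamma(\alpha+q+iy)\,\Gamma(\alpha)}{\Gamma(\alpha+iy)\,\Gamma(\alpha+q)}=\prod_{n=0}^\infty\frac{1+iy/(\alpha+n)}{1+iy/(\alpha+q+n)}.
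\]
For $p\ge2$, let
\[
H(y)=\frac{B_p(y)}{1+ipy/\alpha}.
\]
Logarithms and arguments of these functions are the continuous branches that vanish at $y=0$. The product shows that, for $y>0$, both $|B_q(y)|$ and $\arg B_q(y)$ increase with $q$. For integer $q$ it reduces to $\prod_{0\le n<q}(1+iy/(\alpha+n))$. In particular, for $y>0$,
\begin{equation}\label{eq:arg}
\sum_{0\le n<\lfloor p\rfloor}\arctan\frac y{\alpha+n}-\frac\pi2\le\arg H(y)\le\sum_{0\le n<\lceil p\rceil}\arctan\frac y{\alpha+n}-\arctan\frac{py}\alpha.
\end{equation}

\begin{lemma}\label{lem:modulus}
There is a continuous function $\tau^*(\alpha,p)>0$ such that $|H(y)|<1$ for $0<y<\tau^*$, and $|H(y)|>1$ for $y>\tau^*$.
\end{lemma}

\begin{proof}
From $\frac12\ln(1+y^2/u^2)=\int_u^\infty y^2x^{-1}(x^2+y^2)^{-1}dx$, we get
\[
\frac{\alpha^2+y^2}{y^2}\,\ln|H(y)|=\int_{\alpha/p}^\infty\frac{\alpha^2+y^2}{x^2+y^2}\,N(x)\,\frac{dx}x,
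\]
where $N(x)=\#\{n\ge0:\alpha+n\le x<\alpha+p+n\}-1$. For $x<\alpha$ we have $N(x)=-1$, and the fraction under the integral decreases with $y>0$. For $x>\alpha$ we have $0\le N(x)\le p$, and the fraction increases. So the left side is strictly increasing in $y>0$.

For small $y$,
\[
|H(y)|^2\le\frac{(1+y^2/\alpha^2)^{\lceil p\rceil}}{1+p^2y^2/\alpha^2}<1.
\]
As $y\to\infty$, $|H(y)|\ge|B_2(y)|/|1+ipy/\alpha|\to\infty$. Thus $\ln|H|$ has exactly one positive zero, where it changes sign. This also implies that the zero depends continuously on $(\alpha,p)$.
\end{proof}

Define the continuous function $\Theta(\alpha,p)=\arg H(\tau^*(\alpha,p))$. The linearized problem will be $H(\tau)=1$, which has a positive solution exactly when $\Theta\in2\pi\Z$.

\begin{lemma}\label{lem:phase}
\textup{(1)} For fixed $\alpha$, $\Theta(\alpha,p)\to\infty$ as $p\to\infty$.

\textup{(2)} If $p=14$, or if $p$ is large enough, there are $\alpha_1,\alpha_2>0$ and an integer $\ell$ such that $\Theta(\alpha_1,p)<2\pi\ell<\Theta(\alpha_2,p)$.
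\end{lemma}

\begin{proof}
(1) We have $|B_p(1)|^2\le\prod_{n\ge0}(1+(\alpha+n)^{-2})<\infty$. So for large $p$, $|H(1)|<1$ and $\tau^*>1$. Now use the lower bound in \eqref{eq:arg}.

\smallskip

(2) Let $p$ be large. For $\alpha=1$ and $y=\lceil4\ln p\rceil$,
\[
|B_p(y)|^2\ge\prod_{n=1}^y\Big(1+\frac{y^2}{n^2}\Big)\ge2^y>1+p^2y^2.
\]
So $\tau^*(1,p)<y$, and \eqref{eq:arg} gives $\Theta(1,p)\le C(\ln p)^2$. For $\alpha=p$,
\[
|B_p(\sqrt p)|^2\le(1+1/p)^{p+1}<1+p.
\]
So $\tau^*(p,p)>\sqrt p$, and \eqref{eq:arg} gives $\Theta(p,p)\ge\lfloor p\rfloor\arctan(1/(2\sqrt p))-\pi/2$. Hence $\Theta(p,p)-\Theta(1,p)\to\infty$, which proves the claim for large $p$.

Now let $p=14$. As $\alpha\downarrow0$,
\[
|H(11/4)|^2\longrightarrow\frac1{196}\prod_{n=1}^{13}\Big(1+\frac{121}{16n^2}\Big)<\frac{188}{196}.
\]
So $\tau^*>11/4$ for small $\alpha$, and by \eqref{eq:arg},
\[
\liminf_{\alpha\downarrow0}\Theta(\alpha,14)\ge\sum_{n=1}^{13}\arctan\frac{11}{4n}>6.38>2\pi.
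\]
As $\alpha\to\infty$,
\[
|H(3\alpha/5)|^2\longrightarrow\frac{(34/25)^{14}}{1+(42/5)^2}>\frac{74}{72}.
\]
So $u=\tau^*/\alpha<3/5$ for large $\alpha$. By \eqref{eq:arg}, $\Theta\le14\arctan u-\arctan14u$. This expression increases with $u$, so for large $\alpha$,
\[
\Theta(\alpha,14)\le14\arctan\frac35-\arctan\frac{42}5<6.12<2\pi.
\]
Thus we may take $\ell=1$.
\end{proof}

\subsection{Construction of the power series}

\begin{lemma}\label{lem:reduction}
Let $\Omega$ be a compact set of triples $\xi=(\alpha,p,\tau)$ with $\alpha>0$, $p\ge2$ and $2\tau>\tau^*(\alpha,p)$. For all small $\varepsilon>0$ there are continuous functions $E_\varepsilon\colon\Omega\to\C$ and $C_\varepsilon\colon\Omega\to(0,\infty)$, with $E_\varepsilon\to0$ and $C_\varepsilon\to1$ uniformly as $\varepsilon\downarrow0$, that have the following property. If
\begin{equation}\label{eq:bifurcation}
\ln H(\tau)+E_\varepsilon(\xi)\in2\pi i\,\Z,
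\end{equation}
then there is $f\in\K$, with $R=1$ and $M_f=\infty$, such that $\E(Y_t^p)\to C_\varepsilon(\xi)\,\gamma_p(1/\alpha)$ and $\kappa_f(t)$ has no limit.
\end{lemma}

\begin{proof}
All estimates are uniform in $\xi\in\Omega$. Let $\rho=2\max_\Omega\tau$. We work in the Banach algebra of real functions $F(\theta)=\sum_{j\in\Z}\widehat F_je^{ij\theta}$ with norm $\|F\|=\sum_j|\widehat F_j|e^{\rho|j|}<\infty$. For $F$ with $\widehat F_0=0$, and for $q\in\{0,1,p\}$, put
\[
U_q(\theta)=1+\sum_{j\ne0}\frac{B_q(j\tau)}{B_p(j\tau)}\,\widehat F_j\,e^{ij\theta}.
\]
These functions are real, and $U_p=1+F$. For $q=0,1$, the multipliers have modulus at most $|B_1(j\tau)/B_2(j\tau)|$, which is at most $1$ and tends to $0$ uniformly as $|j|\to\infty$. So they define bounded operators that depend continuously on $\xi$ in norm. The same is then true of the multiplier
\[
\frac{pB_1(j\tau)+(1-p)B_0(j\tau)}{B_p(j\tau)}=\frac1{H(j\tau)}.
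\]

For small $\|F\|$, let $W=U_1^pU_0^{1-p}$. We seek $F$ such that
\begin{equation}\label{eq:periodic}
U_p=W/\widehat W_0.
\end{equation}
Expanding in binomial series, we find
\[
W/\widehat W_0=1+\sum_{j\ne0}\frac{\widehat F_j}{H(j\tau)}\,e^{ij\theta}+Q(F).
\]
Here $Q(F)$ has mean zero, is jointly continuous in $(F,\xi)$, and satisfies
\[
Q(0)=0,\qquad\|Q(F)-Q(\widetilde F)\|\le C\big(\|F\|+\|\widetilde F\|\big)\|F-\widetilde F\|
\]
near the origin. Thus \eqref{eq:periodic} is the system
\begin{equation}\label{eq:modes}
\big(1-1/H(j\tau)\big)\,\widehat F_j=\widehat{Q(F)}_j,\quad\text{for $j\ne0$}.
\end{equation}

By Lemma \ref{lem:modulus}, $|1/H(j\tau)|<1$ for $|j|\ge2$. By compactness and the decay in $j$, the supremum of these numbers over $|j|\ge2$ and $\xi\in\Omega$ is less than $1$. Write $F=2\varepsilon\cos\theta+F^\circ$, where $F^\circ$ has only frequencies $|j|\ge2$. For small $\varepsilon$, the map
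\[
F^\circ\longmapsto\sum_{|j|\ge2}\frac{\widehat{Q(F)}_j}{1-1/H(j\tau)}\,e^{ij\theta}
\]
sends the ball $\|F^\circ\|\le\varepsilon$ into itself, with Lipschitz constant $O(\varepsilon)$. Its fixed point depends continuously on $\xi$ and solves \eqref{eq:modes} for $|j|\ge2$. For this $F$ we have $\|F\|=O(\varepsilon)$ and $\|Q(F)\|=O(\varepsilon^2)$. Set
\[
E_\varepsilon=\ln\big(1-\widehat{Q(F)}_1/\varepsilon\big)=O(\varepsilon),\qquad C_\varepsilon=1/\widehat W_0=1+O(\varepsilon^2).
\]
Equation \eqref{eq:modes} for $j=1$ is equivalent to \eqref{eq:bifurcation}, and the equation for $j=-1$ is its conjugate.

\smallskip

Assume now \eqref{eq:bifurcation}, so that $U_pU_0^{p-1}/U_1^p\equiv C_\varepsilon$. Define
\[
\varphi(\theta)=1+\sum_{j\ne0}\frac{\Gamma(\alpha+p)}{\Gamma(\alpha+p+ij\tau)}\,\widehat F_j\,e^{ij\theta}.
\]
By Stirling's formula, the quotient of gamma functions is $O(e^{2\tau|j|})=O(e^{\rho|j|})$. So $\varphi$ is real, continuous and uniformly $1+O(\varepsilon)$, and it is positive for small $\varepsilon$. Therefore
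\[
f(z)=1+\sum_{n=1}^\infty n^{\alpha-1}\varphi(\tau\ln n)\,z^n
\]
belongs to $\K$ and has $R=1$. Termwise integration gives, for $q\in\{0,1,p\}$,
\[
\int_0^\infty x^{\alpha+q-1}\varphi(\theta+\tau\ln x)\,e^{-x}\,dx=\Gamma(\alpha+q)\,U_q(\theta).
\]
As $\lambda\downarrow0$, the Riemann sums of this integral at the points $x=n\lambda$, $n\ge1$, converge to it uniformly in $\theta$, because $\varphi$ is bounded and uniformly continuous. Taking $t=e^{-\lambda}$ and $\theta=-\tau\ln\lambda$, we obtain
\[
\lambda^{\alpha+q}f(t)\,\E(X_t^q)=\Gamma(\alpha+q)\,U_q(\theta)+o(1).
\]
Consequently,
\[
\E(Y_t^p)=C_\varepsilon\,\gamma_p(1/\alpha)+o(1)\quad\text{and}\quad m(t)\ln\frac1t=\alpha\,\frac{U_1(\theta)}{U_0(\theta)}+o(1).
\]
In particular $M_f=\infty$. The periodic functions $U_0$ and $U_1$ have the same mean and different first Fourier coefficients, so their quotient is not constant. Hence $m(t)\ln(1/t)$ has no limit, and by \eqref{eq:integral} neither has $\kappa(t)$.
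\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{thm:exceptional}}]
Write $\tau=u\,\tau^*(\alpha,p)$, with $|u-1|\le\delta<1/2$. By Lemma \ref{lem:modulus}, $\ln|H(\tau)|$ is negative for $u=1-\delta$ and positive for $u=1+\delta$.

\smallskip

(a) Fix $p$, and take $\alpha_1$, $\alpha_2$ and $\ell$ from Lemma \ref{lem:phase}(2). Let $(u,\alpha)$ range over the rectangle where $|u-1|\le\delta$ and $\alpha$ lies between $\alpha_1$ and $\alpha_2$. If $\delta$ is small, $\arg H(\tau)-2\pi\ell$ is negative on the side $\alpha=\alpha_1$ and positive on the side $\alpha=\alpha_2$. For small $\varepsilon$, the real and imaginary parts of
\begin{equation}\label{eq:miranda}
\ln H(\tau)+E_\varepsilon(\alpha,p,\tau)-2\pi i\ell
\end{equation}
keep these strict signs on the respective sides. By the Poincar\'e--Miranda theorem, \eqref{eq:miranda} has a zero, and Lemma \ref{lem:reduction} provides $f$. For small $\varepsilon$, the limit $C_\varepsilon\gamma_p(1/\alpha)$ lies in $(1,\infty)$, so it equals $\gamma_p(k)$ for some $k\in(0,\infty)$.

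\smallskip

(b) Fix $k$ and any $p_1>2$. By Lemma \ref{lem:phase}(1), there are $p_2>p_1$ and an integer $\ell$ with $\Theta(1/k,p_1)<2\pi\ell<\Theta(1/k,p_2)$. Let $(u,p,\alpha)$ range over the box
\[
|u-1|\le\delta,\qquad p_1\le p\le p_2,\qquad|k\alpha-1|\le\delta.
\]
Choose first $\delta$ and then $\varepsilon$ small. The real part of \eqref{eq:miranda} has opposite signs on the faces $u=1\pm\delta$, and its imaginary part has opposite signs on the faces $p=p_1$ and $p=p_2$. By Lemma \ref{lem:gamma}, $C_\varepsilon\gamma_p(1/\alpha)-\gamma_p(k)$ has opposite signs on the faces $k\alpha=1\pm\delta$. These three functions therefore have a common zero. At that point, Lemma \ref{lem:reduction} shows that $(p,k)$ is exceptional, with $p\ge p_1$.
\end{proof}

\section{Some questions}\label{sec:questions}

(1) Let $p^*$ be the infimum of the exponents that belong to some exceptional pair. Theorems \ref{thm:gamma} and \ref{thm:exceptional} give $4\le p^*\le14$. What is $p^*$? Is it the infimum of those $p$ for which the linearized equation $H(\tau)=1$ has a solution with $\alpha,\tau>0$?

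\smallskip

(2) By Theorem \ref{thm:gamma}, when $M_f=\infty$, convergence of the normalized moments of orders $p\ne1$ and $p+1$ always forces a gamma limit. Is the same true of any two distinct positive exponents other than $1$?

\end{document}
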